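\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\modu}{\mathsf{mod}\,}
\newcommand{\proj}{\mathsf{proj}\,}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\silt}{\operatorname{silt}}
\newcommand{\Int}{\operatorname{Int}}
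\newcommand{\tstr}{t\text{-}\mathrm{str}}

\begin{document}
\title[A short proof of the discreteness theorem]
{A short proof of the equivalence of silting-discreteness and $t$-discreteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adachi, Mizuno and Yang proved that, for an ST-pair $(\C,\D)$, silting-discreteness
of $\C$ and $t$-discreteness of $\D$ are each equivalent to every bounded
$t$-structure on $\D$ coming from a silting object of $\C$. We give a short proof of
their theorem in its original generality, starting from the definition of an ST-pair.
The proof works with subcategories closed under extensions and negative shifts. It
uses neither $\tau$-tilting theory nor the Aihara--Mizuno criterion for
silting-discreteness.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Keller and Vossieck \cite{KV88}, silting objects classify all bounded
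$t$-structures on the derived category of a Dynkin quiver. Over an arbitrary
finite-dimensional algebra they classify those whose heart is a length category
\cite{KY14}, and one may ask when there are no others. The answer is
silting-discreteness, a finiteness condition due to Aihara \cite{Ai13}. Adachi, Mizuno
and Yang \cite{AMY19} established this for ST-pairs $(\C,\D)$
(Definition~\ref{def:ST}), a setting which includes
$(\mathsf{K}^{\rm b}(\proj\Lambda),\D^{\rm b}(\modu\Lambda))$ for a finite-dimensional
algebra $\Lambda$, as well as its analogues for non-positive dg algebras.

\smallskip
The purpose of this paper is to give a simpler proof of their result, which reads as
follows. Here $\D_M^{\le0}$ and $\D_M^{\ge0}$ are the subcategories of $\D$ defined by
the vanishing of $\Hom(M,-[i])$ for $i>0$ and for $i<0$, and a \emph{bounded heart} is
the heart of a bounded $t$-structure.

\begin{theorem}[{\cite[Theorems 1.1 and 7.1]{AMY19}}]\label{thm:intro}
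Every ST-pair $(\C,\D)$ has the following properties.
\begin{itemize}
\item[(a)] {\rm (Theorem~\ref{thm:embedding} and Proposition~\ref{prop:mutation})}
The rule $\Psi(M)=(\D_M^{\le0},\D_M^{\ge0})$ embeds the poset of basic silting objects
of $\C$ into the poset of bounded $t$-structures on $\D$, and it turns left mutations
into semisimple tilts.
\item[(b)] {\rm (Theorem~\ref{thm:main})} Each of these five conditions implies the
other four:
\begin{itemize}
\item[(i)] $\Psi$ is a bijection;
\item[(ii)] $\C$ is silting-discrete;
\item[(iii)] $\D$ is $t$-discrete;
\item[(iv)] all bounded hearts in $\D$ admit projective generators;
\item[(v)] each bounded heart in $\D$ that admits a projective generator has only
finitely many torsion classes.
\end{itemize}
\end{itemize}
\end{theorem}

For finite-dimensional algebras, (ii)$\Rightarrow$(i) was found independently by
Pauksztello, Saor\'in and Zvonareva \cite{PSZ18}. The harder direction is to deduce
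(ii) from the other conditions. In \cite{AMY19} this is done by comparing two-term
silting objects with intermediate $t$-structures and then invoking three theorems:
\begin{itemize}
\item[(1)] the bijection between two-term silting objects and finitely generated
torsion classes, which passes through support $\tau$-tilting modules
\cite{AIR14,IJY14};
\item[(2)] the characterisation of $\tau$-tilting finite algebras by Demonet, Iyama
and Jasso \cite[Theorem 3.8]{DIJ19};
\item[(3)] the criterion of Aihara and Mizuno \cite[Theorem 2.4]{AM17}, which reduces
silting-discreteness to two-term silting objects.
\end{itemize}
Recently Huang and Zhang \cite[Corollary 4.11]{HZ26} refined the equivalence to a
single interval of silting objects, when the ambient category is algebraic. They work
with extended hearts and truncated dg endomorphism algebras, and take the basic theory
of ST-pairs from \cite{AMY19}.

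\smallskip
Our proof uses none of (1)--(3) and no result of \cite{AMY19}. We record a
$t$-structure by its coaisle, and we work in the larger poset of \emph{pre-coaisles},
that is, subcategories closed under extensions and $[-1]$. This poset is closed under
intersections and under unions of chains. Two short observations then do most of the
work. First, if $\V_M$ is the coaisle of a silting object $M=X\oplus Y$, then the left
mutation at $X$ has coaisle
\[
\V_M[1]\cap Y^\perp
\]
(Proposition~\ref{prop:mutation}). This is all that we need in place of (1). Secondly,
for any pre-coaisles $\V$ and $\W$,
\[
\W\subseteq\V\subseteq\W[n+1]\quad\Longrightarrow\quad
\W'\subseteq\V\subseteq\W'[n],\quad\text{where }\W'=\V\cap\W[1]
\]
(Lemma~\ref{lem:shorten}). This replaces (3). A single induction now gives (i), (ii),
(iii) and (v) together from the finiteness of two-term intervals, and K\"onig's
argument derives that finiteness from (iv). The only facts we import are the formal
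properties of $t$-structures, the Krull--Schmidt and Morita theorems, and the
description of torsion-free classes in a length category.

\smallskip
The individual ingredients have precedents. Intersections of a coaisle with the shifts
of another were used by Fiorot, Mattiello and Tonolo \cite[Section 2]{FMT16} to factor
a change of $t$-structure into HRS-tilts. A silting analogue of
Lemma~\ref{lem:shorten}, for $\tau$-tilting finite algebras, is
\cite[Proposition 5.5]{Ai25}, where it is deduced from \cite{AM17}. The use of
K\"onig's argument and of the union of a chain is the idea behind (2); see
\cite{Se26} for a version in length categories. Approaching a $t$-structure by
successive mutations is the method of \cite{AMY19,PSZ18}. Further credits accompany
the lemmas. Our contribution is to carry out all these steps in the poset of
pre-coaisles, where each takes a few lines and no passage to $\tau$-tilting modules is
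needed.

\subsection*{Notation and convention}
We work over a field $K$. Subcategories are full, closed under isomorphisms and contain
$0$. We write $\add(M)$ for the summands of finite direct sums of copies of $M$, and
$\thick(M)$ for the thick subcategory generated by $M$. The subcategories $\X^\perp$
and ${}^\perp\X$ are defined by the vanishing of $\Hom(\X,-)$ and $\Hom(-,\X)$. The
objects $E$ occurring in a triangle $X\to E\to Y\to X[1]$ with $X\in\X$ and $Y\in\Y$
form the subcategory $\X*\Y$; the operation $*$ is associative by the octahedral axiom.

A \emph{projective generator} of an abelian category $\mathcal{A}$ is a projective
object $P$ such that every object is a quotient of some $P^d$. If $\mathcal{A}$ is
$K$-linear and Hom-finite, Morita's theorem says that
$\Hom(P,-)\colon\mathcal{A}\to\modu\End(P)$ is then an equivalence.

\section{Preliminaries}

This section fixes the terminology and proves two known lemmas on $t$-structures in
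the form in which we need them.

\subsection{$t$-structures and pre-coaisles}
Let $\D$ be a triangulated category. Given subcategories $\D^{\le0}$ and $\D^{\ge0}$,
write $\D^{\le n}=\D^{\le0}[-n]$ and $\D^{\ge n}=\D^{\ge0}[-n]$. They form a
\emph{$t$-structure} if
\[
\D^{\le-1}\subseteq\D^{\le0},\quad \D^{\ge1}\subseteq\D^{\ge0},\quad
\Hom(\D^{\le0},\D^{\ge1})=0,\quad \D=\D^{\le0}*\D^{\ge1}.
\]
We use the following facts from \cite[Section 1.3]{BBD82}. One has
$\D^{\le0}={}^\perp(\D^{\ge1})$ and $\D^{\ge1}=(\D^{\le0})^\perp$. The truncation
functors $\sigma^{\le n}$ and $\sigma^{\ge n}$ are right and left adjoint to the
respective inclusions. The \emph{heart} $\D^0=\D^{\le0}\cap\D^{\ge0}$ is abelian, and
its short exact sequences are given by the triangles with all three terms in $\D^0$.

The $t$-structure is \emph{bounded} if $\D=\bigcup_n\D^{\le n}=\bigcup_n\D^{\ge n}$.
It is \emph{algebraic} if, in addition, $\D^0$ is a length category with finitely many
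simple objects up to isomorphism. We call $\D^{\ge1}$ the \emph{coaisle}. It determines
the $t$-structure, so we may speak of bounded and algebraic coaisles. The set
$\tstr(\D)$ of bounded $t$-structures is ordered by inclusion of the subcategories
$\D^{\le0}$, that is, by reverse inclusion of coaisles.

\begin{definition}
A \emph{pre-coaisle} is a subcategory $\V$ of $\D$ with $\V*\V\subseteq\V$ and
$\V[-1]\subseteq\V$. For a pre-coaisle $\W$ and $n\ge1$, put
\[
\Int_n(\W):=\{\text{pre-coaisles }\V\mid\W\subseteq\V\subseteq\W[n]\}.
\]
We say that $\D$ is \emph{$t$-discrete} if $\Int_n(\W)$ contains only finitely many
coaisles for each bounded coaisle $\W$ and each $n\ge1$.
\end{definition}

Coaisles are pre-coaisles. Intersections of pre-coaisles and unions of increasing
chains of pre-coaisles are again pre-coaisles.

\begin{lemma}\label{lem:algebraic}
Let $\W=\D^{\ge1}$ be an algebraic coaisle, and let $S_1,\ldots,S_r$ be the simple
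objects of its heart.
\begin{itemize}
\item[(a)] A pre-coaisle containing $S_1[-1],\ldots,S_r[-1]$ contains $\W$.
\item[(b)] Each bounded coaisle $\V$ lies in $\Int_{2m}(\W[-m])$ for some $m\ge1$.
\end{itemize}
\end{lemma}
\begin{proof}
By truncation and finite length, the objects of $\D^{\ge1}$ are iterated extensions of
the $S_j[i]$ with $i<0$, and those of $\D^{\le0}$ are iterated extensions of the
$S_j[i]$ with $i\ge0$. This proves (a). For (b), choose $m\ge1$ such that
$S_j[-1]\in\V[m]$ and $S_j\in{}^\perp(\V[-m])$ for all $j$. Then $\W\subseteq\V[m]$ and
$\V[-m]\subseteq(\D^{\le0})^\perp=\W$.
\end{proof}

\subsection{Torsion classes}
A \emph{torsion pair} $(\X,\F)$ in an abelian category consists of subcategories with
$\Hom(\X,\F)=0$ such that every object has a subobject in $\X$ with quotient in $\F$.
The \emph{torsion class} $\X={}^\perp\F$ and the \emph{torsion-free class}
$\F=\X^\perp$ determine each other. In a length category, the torsion-free classes are
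exactly the subcategories closed under subobjects and extensions \cite{Di66}.

The next lemma combines the tilting of Happel, Reiten and Smal\o\ \cite{HRS96} with the
dual of an observation of Polishchuk \cite[Section 1.2]{Po07}.

\begin{lemma}\label{lem:HRS}
Let $\W=\D^{\ge1}$ be an algebraic coaisle. Then $\F\mapsto\F*\W$ is a bijection from
the torsion-free classes of $\D^0$ to $\Int_1(\W)$, with inverse
$\V\mapsto\V\cap\D^0$. Every member of $\Int_1(\W)$ is a bounded coaisle.
\end{lemma}
\begin{proof}
For a torsion pair $(\X,\F)$ in $\D^0$ we have
\[
\D=(\D^{\le-1}*\X)*(\F*\W)\quad\text{and}\quad\Hom(\D^{\le-1}*\X,\F*\W)=0.
\]
The two factors are stable under $[1]$ and $[-1]$, respectively, so $\F*\W$ is a
coaisle. It lies between $\W$ and $\W[1]$ and is therefore bounded. Moreover
$\F\subseteq(\F*\W)\cap\D^0\subseteq\X^\perp\cap\D^0=\F$.

Conversely, let $\V\in\Int_1(\W)$ and $\F:=\V\cap\D^0$. Then $\F$ is closed under
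extensions. A subobject $X'$ of $X\in\F$ lies in $(X/X')[-1]*X\subseteq\V$, so $\F$ is
a torsion-free class. For $X\in\V\subseteq\D^{\ge0}$, the object $\sigma^{\le0}X$ lies
in $\D^0$ and in $(\sigma^{\ge1}X)[-1]*X\subseteq\V$. Hence
$\V\subseteq\F*\W\subseteq\V$.
\end{proof}

The $t$-structure with coaisle $\F*\W$ is the \emph{HRS-tilt} at $(\X,\F)$. If $\X$
consists of the objects with no non-zero morphism to a given semisimple object $S$, it
is the \emph{semisimple tilt} at $S$. In that case $\F$ consists of the objects whose
composition factors are summands of $S$, because these form a torsion-free class with
left orthogonal $\X$.

\subsection{Silting objects and ST-pairs}
Let $\T$ be an idempotent complete $K$-linear triangulated category. For $P,X\in\T$
put $H^i_P(X):=\Hom(P,X[i])$, and let
\[
\T_P^{\le n}:=\{X\mid H^i_P(X)=0\ \ \forall i>n\},\qquad
\T_P^{\ge n}:=\{X\mid H^i_P(X)=0\ \ \forall i<n\}.
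\]
A \emph{silting object} of a thick subcategory $\C$ is an object $M$ with
$M\in\T_M^{\le0}$ and $\thick(M)=\C$. For silting objects, $M\ge N$ means
$N\in\T_M^{\le0}$.

\begin{definition}[{\cite[Definition 4.3]{AMY19}}]\label{def:ST}
Thick subcategories $\C$ and $\D$ of $\T$ form an \emph{ST-pair} if some silting object
$A$ of $\C$ satisfies:
\begin{itemize}
\item[(ST1)] $\dim_K\Hom(A,X)<\infty$ for all $X\in\T$;
\item[(ST2)] $(\T_A^{\le0},\T_A^{\ge0})$ is a $t$-structure on $\T$;
\item[(ST3)] $\bigcup_n\T_A^{\le n}=\T$ and $\bigcup_n\T_A^{\ge n}=\D$.
\end{itemize}
\end{definition}

We fix such $\C$, $\D$ and $A$ for the rest of the paper. The objects satisfying (ST1)
form a thick subcategory, so $\Hom(P,X)$ is finite-dimensional for all $P\in\C$ and
$X\in\T$. Hence $\C$ is Krull--Schmidt. For $P\in\C$ it also follows that objects of
$\T$ have right $\add(P)$-approximations and objects of $\C$ have left ones.

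We identify silting objects having the same additive closure, and write $\silt(\C)$ for
the resulting set. Each class has a basic representative, unique up to isomorphism. We
say that $\C$ is \emph{silting-discrete} if
$\{N\in\silt(\C)\mid M\ge N\ge M[n]\}$ is finite for each $M\in\silt(\C)$ and each
$n\ge1$.

\section{From silting objects to coaisles}

In this section we construct the map $\Psi$. The statements are those of
\cite[Sections 4 and 5]{AMY19}, and we derive them directly from (ST1--3).

\subsection{Changing the silting object}
We begin with the usual construction of a partial resolution.

\begin{lemma}\label{lem:resolution}
Let $M\in\silt(\C)$, $X\in\T$ and $k\ge0$. There is a triangle $Z\to X\to Y\to Z[1]$
with $Z\in\add(M)*\cdots*\add(M[k])$ such that $H^i_M(Y)=0$ for $-k\le i\le0$ and
$H^i_M(Y)\simeq H^i_M(X)$ for $i>0$.
\end{lemma}
\begin{proof}
Put $X_0:=X$. For $j=0,\ldots,k$, let $X_{j+1}$ be the cone of a right
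$\add(M[j])$-approximation $Z_j\to X_j$. Then $H^{-j}_M(Z_j)\to H^{-j}_M(X_j)$ is
surjective and $H^i_M(Z_j)=0$ for $i>-j$. Hence $H^{-j}_M(X_{j+1})=0$ and
$H^i_M(X_{j+1})\simeq H^i_M(X_j)$ for $i>-j$. Since $X\in Z_0*\cdots*Z_k*X_{k+1}$, we
can take $Y:=X_{k+1}$.
\end{proof}

The plan of the next proof, to resolve and then truncate, is that of
\cite[Theorem 4.4]{IY18} and \cite[Lemma 5.1]{AMY19}.

\begin{proposition}\label{prop:change}
Conditions {\rm (ST2)} and {\rm (ST3)} hold with any $M\in\silt(\C)$ in place of $A$.
\end{proposition}
\begin{proof}
For fixed $Q\in\T$, consider the objects $P$ for which there is $c\ge0$ such that, for
all $X\in\T$ and $i\in\ZZ$,
\begin{equation}\label{eq:close}
H^i_P(X)\ne0\quad\Longrightarrow\quad H^j_Q(X)\ne0\text{ for some $j$ with }|j-i|\le c.
\end{equation}
They form a thick subcategory containing $Q$. As $\thick(M)=\thick(A)$, we can choose
one $c$ such that \eqref{eq:close} holds for $(P,Q)=(M,A)$ and for $(P,Q)=(A,M)$. In
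both cases $\T_Q^{\le n}\subseteq\T_P^{\le n+c}$ and
$\T_Q^{\ge n}\subseteq\T_P^{\ge n-c}$. This gives (ST3).

For (ST2), let $X\in\T$ and take $Z$ and $Y$ from Lemma~\ref{lem:resolution} with
$k=4c$.

\emph{Orthogonality.} If $X\in\T_M^{\le0}$, then
$Y\in\T_M^{\le-4c-1}\subseteq\T_A^{\le-c}$. Since $\T_M^{\ge1}\subseteq\T_A^{\ge1-c}$,
we get $\Hom(Y,\T_M^{\ge1})=0$. Also $\Hom(Z,\T_M^{\ge1})=0$ by the definition of
$\T_M^{\ge1}$. Hence $\Hom(X,\T_M^{\ge1})=0$.

\emph{Decomposition.} For arbitrary $X$, take a triangle $Y'\to Y\to Y''\to Y'[1]$ with
$Y'\in\T_A^{\le-c}$ and $Y''\in\T_A^{\ge1-c}$. By \eqref{eq:close},
$H^i_A(Y')\simeq H^i_A(Y)=0$ for $-3c\le i\le-c$. Therefore
\[
Y'\in\T_A^{\le-3c-1}\subseteq\T_M^{\le-2c-1}\quad\text{and}\quad
Y''\in\T_M^{\ge1-2c}.
\]
For $1-2c\le i\le0$, the outer terms of the exact sequence
$H^i_M(Y)\to H^i_M(Y'')\to H^{i+1}_M(Y')$ vanish. So $Y''\in\T_M^{\ge1}$, and
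$X\in(Z*Y')*Y''\subseteq\T_M^{\le0}*\T_M^{\ge1}$.
\end{proof}

\subsection{Hearts and partial orders}
For $M\in\silt(\C)$ put $\D_M^{\le0}:=\D\cap\T_M^{\le0}$ and
$\D_M^{\ge0}:=\D\cap\T_M^{\ge0}$, and let
\[
\V_M:=\T_M^{\ge1}=\{X\in\T\mid\Hom(M[i],X)=0\ \ \forall i\ge0\}.
\]
By Proposition~\ref{prop:change} we have $\V_M\subseteq\D$, so the truncation functors
of $(\T_M^{\le0},\T_M^{\ge0})$ preserve $\D$. Thus
$\Psi(M):=(\D_M^{\le0},\D_M^{\ge0})$ is a $t$-structure on $\D$, and it is bounded by
(ST3) for $M$. Its coaisle is $\V_M$ and its heart is
$\D_M^0=\T_M^{\le0}\cap\T_M^{\ge0}$. We call the $\V_M$ the \emph{silting coaisles}.

\begin{proposition}\label{prop:heart}
\begin{itemize}
\item[(a)] A bounded $t$-structure on $\D$ is algebraic if its heart has a projective
generator.
\item[(b)] For $M\in\silt(\C)$, the heart $\D_M^0$ has a projective generator. In
particular, $\V_M$ is algebraic.
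\item[(c)] Write $M=M_1\oplus\cdots\oplus M_r$ with pairwise non-isomorphic
indecomposable $M_j$. The simple objects of $\D_M^0$ can be listed as $S_1,\ldots,S_r$
so that, for $X\in\D_M^0$, we have $\Hom(M_j,X)\ne0$ exactly when $S_j$ is a
composition factor of $X$.
\end{itemize}
\end{proposition}
\begin{proof}
(a) By Morita's theorem it suffices to show that $\D$ is Hom-finite. Let $X,X'\in\D$.
After a common shift, $X\in\T_A^{\le0}$ and $X'\in\T_A^{\ge-k}$ for some $k\ge0$. Apply
Lemma~\ref{lem:resolution} to $A$, $X$ and $k$. Then $Y\in\T_A^{\le-k-1}$, so
$\Hom(X,X')$ embeds into the finite-dimensional space $\Hom(Z,X')$.

(b) Truncate with respect to $M$ and put $P:=\sigma^{\ge0}M\in\D_M^0$. On $\D_M^0$ we
have $\Hom(P,-)\simeq H^0_M$ by adjunction. This functor is exact, since $H^{\pm1}_M$
vanish on $\D_M^0$. It kills no non-zero object, since
$\T_M^{\le-1}\cap\T_M^{\ge0}=0$. Hence $P$ is projective, and for $X\in\D_M^0$ the
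morphism $P^d\to X$ given by a basis of $\Hom(P,X)$ has zero cokernel.

(c) As $H^0_M$ and $H^1_M$ vanish on $\sigma^{\le-1}M$, the functor $\sigma^{\ge0}$
induces an isomorphism $\End(M)\simeq\Hom(M,P)\simeq\End(P)$. By Morita's theorem the
$P_j:=\sigma^{\ge0}M_j$ are the pairwise non-isomorphic indecomposable projective
objects of $\D_M^0$. Let $S_j$ be the top of $P_j$, and use
$\Hom(M_j,X)\simeq\Hom(P_j,X)$.
\end{proof}

\begin{theorem}\label{thm:embedding}
The map $\Psi\colon\silt(\C)\to\tstr(\D)$ is injective, and $M\ge N$ holds if and only
if $\V_M\subseteq\V_N$.
\end{theorem}
\begin{proof}
We have $\T_M^{\le0}={}^\perp\V_M$ in $\T$, and $\V_M[-1]\subseteq\V_M$. So $M\ge N$ if
and only if $\Hom(N[i],\V_M)=0$ for all $i\ge0$, that is, $\V_M\subseteq\V_N$.

If $\V_M=\V_N$, then $\T_M^{\le0}=\T_N^{\le0}$. Lemma~\ref{lem:resolution} with $k=0$
gives a triangle $Z\to N\to Y\to Z[1]$ with $Z\in\add(M)$ and
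$Y\in\T_M^{\le-1}=\T_N^{\le-1}$. The morphism $N\to Y$ is then zero, so $N\in\add(M)$.
By symmetry $\add(M)=\add(N)$.
\end{proof}

Since $\V_{M[n]}=\V_M[n]$, the theorem identifies the silting objects $N$ satisfying
$M\ge N\ge M[n]$ with the silting coaisles in $\Int_n(\V_M)$.

\section{Silting-discreteness and finiteness of intervals}

We now prove Theorem~\ref{thm:intro}(b). It is convenient to add a sixth condition,
through which all the implications will pass.

\begin{theorem}\label{thm:main}
For an ST-pair $(\C,\D)$, conditions {\rm (i)--(v)} of Theorem~\ref{thm:intro}{\rm (b)}
are all equivalent to the following one:
\begin{itemize}
\item[(vi)] for each $M\in\silt(\C)$, only finitely many $N\in\silt(\C)$ satisfy
$M\ge N\ge M[1]$.
\end{itemize}
\end{theorem}

Sections~\ref{ss:mutation} and~\ref{ss:shorten} contain the two observations announced
in the introduction. The proof itself occupies Section~\ref{ss:proof}.

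\subsection{The coaisle of a mutation}\label{ss:mutation}
Keep the notation of Proposition~\ref{prop:heart}(c). For $J\subseteq\{1,\ldots,r\}$
put $X:=\bigoplus_{j\in J}M_j$ and $Y:=\bigoplus_{j\notin J}M_j$. Complete a minimal
left $\add(Y)$-approximation $f$ of $X$ to a triangle
\begin{equation}\label{eq:mutation}
X\xrightarrow{\ f\ }Y'\longrightarrow X^*\longrightarrow X[1].
\end{equation}
The \emph{left mutation} of $M$ at $X$ is $\mu_J(M):=X^*\oplus Y$. Let $\F_J$ be the
torsion-free class of objects of $\D_M^0$ with composition factors among the $S_j$,
$j\in J$.

That mutations are silting is due to Aihara and Iyama \cite[Theorem 2.31]{AI12}; we
include the short argument. Their relation to tilts goes back to \cite{KY14,AMY19}.

\begin{proposition}\label{prop:mutation}
The object $N:=\mu_J(M)$ is silting, and
\[
\V_N=\V_M[1]\cap Y^\perp=\F_J*\V_M.
\]
Thus $\Psi(N)$ is the semisimple tilt of $\Psi(M)$ at $\bigoplus_{j\in J}S_j$.
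\end{proposition}
\begin{proof}
The triangle \eqref{eq:mutation} shows that $\thick(N)=\C$ and that $\Hom(M,N[i])=0$
for $i>0$. For $i>0$ it therefore gives an exact sequence
\[
\Hom(Y',N[i-1])\longrightarrow\Hom(X,N[i-1])\longrightarrow\Hom(X^*,N[i])
\longrightarrow0.
\]
For $i\ge2$ the middle term vanishes. For $i=1$ the first map is surjective: morphisms
$X\to Y$ factor through $f$, and so do morphisms $X\to X^*$, because they lift to $Y'$
by $\Hom(X,X[1])=0$. Hence $N$ is silting.

If $Z\in\T$ satisfies $\Hom(Y[i],Z)=0$ for all $i\ge0$, then \eqref{eq:mutation} gives
$\Hom(X^*[i],Z)\simeq\Hom(X[i+1],Z)$ for all $i\ge0$. Consequently
\[
\V_N=\{Z\mid\Hom(Y[i],Z)=0=\Hom(X[i+1],Z)\ \ \forall i\ge0\}=\V_M[1]\cap Y^\perp.
\]
So $\V_N\in\Int_1(\V_M)$, and $\V_N\cap\D_M^0=\D_M^0\cap Y^\perp=\F_J$ by
Proposition~\ref{prop:heart}(c). Now apply Lemma~\ref{lem:HRS}.
\end{proof}

\begin{corollary}\label{cor:step}
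If $\V\in\Int_1(\V_M)$ and $\V\ne\V_M$, then
$\V_M\subsetneq\V_{\mu_{\{j\}}(M)}\subseteq\V$ for some $j\in\{1,\ldots,r\}$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:HRS}, $\V=\F*\V_M$ for a non-zero torsion-free class $\F$ of
$\D_M^0$. It contains a simple object $S_j$, and hence contains $\F_{\{j\}}$. The claim
follows from Proposition~\ref{prop:mutation}, as $S_j\notin\V_M$.
\end{proof}

\subsection{Shortening an interval}\label{ss:shorten}
The following lemma holds in any triangulated category.

\begin{lemma}\label{lem:shorten}
For every pre-coaisle $\W$ and every $n\ge1$,
\[
\Int_{n+1}(\W)\subseteq\bigcup\nolimits_{\W'\in\Int_1(\W)}\Int_n(\W').
\]
\end{lemma}
\begin{proof}
Let $\V\in\Int_{n+1}(\W)$ and put $\W':=\V\cap\W[1]\in\Int_1(\W)$. Both $\V$ and
$\W[1]$ contain $\V[-n]$, so $\W'\subseteq\V\subseteq\W'[n]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{ss:proof}

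\begin{proof}
(vi)$\Rightarrow$(i), (ii), (iii), (v): We prove by induction on $n\ge1$ that
\begin{equation}\label{eq:claim}
\text{for all $M\in\silt(\C)$, the set $\Int_n(\V_M)$ is finite and consists of
silting coaisles.}
\end{equation}
Let $\V\in\Int_1(\V_M)$. By (vi) there is a maximal silting coaisle $\V_N$ with
$\V_M\subseteq\V_N\subseteq\V$. As $\V\subseteq\V_M[1]\subseteq\V_N[1]$, we have
$\V\in\Int_1(\V_N)$, and Corollary~\ref{cor:step} forces $\V=\V_N$. Together with (vi),
this is the case $n=1$. By this case and Lemma~\ref{lem:shorten}, $\Int_{n+1}(\V_M)$ is
covered by finitely many sets $\Int_n(\V_N)$ with $N$ silting. This completes the
induction.

By Lemma~\ref{lem:algebraic}(b), every bounded coaisle lies in some
$\Int_{2m}(\V_{A[-m]})$, so it is silting by \eqref{eq:claim}. This gives (i). Then
(ii) and (iii) follow from the finiteness in \eqref{eq:claim}, and so does (v) by
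Lemma~\ref{lem:HRS}.

\smallskip
(ii), (iii) or (v)$\Rightarrow$(vi): For (ii) this is trivial, and for (iii) it follows
from Theorem~\ref{thm:embedding}. Under (v), the set $\Int_1(\V_M)$ is finite by
Proposition~\ref{prop:heart}(b) and Lemma~\ref{lem:HRS}, and
Theorem~\ref{thm:embedding} applies again.

\smallskip
(i)$\Rightarrow$(iv): This is Proposition~\ref{prop:heart}(b).

\smallskip
(iv)$\Rightarrow$(vi): Suppose that $\Int_1(\V_M)$ is infinite. Call a silting coaisle
in $\Int_1(\V_M)$ \emph{low} if infinitely many members of $\Int_1(\V_M)$ contain it.
Then $\V_M$ is low. Let $\V_N$ be low. Each member of $\Int_1(\V_M)$ strictly
containing $\V_N$ lies in $\Int_1(\V_N)$, so by Corollary~\ref{cor:step} it contains
one of the finitely many coaisles $\V_{\mu_{\{j\}}(N)}\supsetneq\V_N$. One of these is
therefore low. We obtain an infinite chain $\V_0\subsetneq\V_1\subsetneq\cdots$ in
$\Int_1(\V_M)$.

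Its union $\V$ belongs to $\Int_1(\V_M)$, so it is a bounded coaisle by
Lemma~\ref{lem:HRS}. It is algebraic by (iv) and Proposition~\ref{prop:heart}(a). The
finitely many objects $S[-1]\in\V$, with $S$ simple in the heart of $\V$, all lie in
one $\V_k$. Lemma~\ref{lem:algebraic}(a) gives $\V\subseteq\V_k$, a contradiction.
Hence $\Int_1(\V_M)$ is finite, and (vi) holds.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(a)] The implication (vi)$\Rightarrow$(ii) recovers the criterion
\cite[Theorem 2.4]{AM17} for categories $\C$ occurring in an ST-pair.
\item[(b)] Condition (iv) was used only to know that a bounded coaisle is algebraic. So
(i)--(vi) are also equivalent to all bounded $t$-structures on $\D$ being algebraic;
compare \cite[Corollary 4.11]{HZ26}.
\end{itemize}
\end{remark}

\end{document}
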